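# A short proof of boundary stabilization for the Euler equations in an infinite strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nersisyan stated that a boundary control acting on two bounded intervals can stabilize the planar Euler equations in an infinite strip to any uniform flow $(c,0)$. For $c=0$ we give a short proof of the full statement, under weaker hypotheses and with a decay rate. It uses one explicit potential flow and one contraction on the whole time axis. For $c\neq0$ we show that the statement is false, and the same contraction proves a corrected version for all the original data.

## 1. Introduction

Let $D=\mathbb R\times(-1,1)$ and $\Gamma_0=(I\times\{1\})\cup((I+d)\times\{-1\})$, where $I$ is a nonempty bounded open interval and $d\in\mathbb R$. Consider, for $t\in\mathbb R_+=[0,\infty)$,

$$
\partial_tu+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }D,\qquad u_2=0\ \text{ on }\partial D\setminus\Gamma_0,\qquad u(0)=u_0. \tag{1}
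$$

Nothing is prescribed on $\Gamma_0$: the trace of the solution there is the control. We call $u_0$ *admissible* if $\operatorname{div}u_0=0$ and $u_0$ is tangent to $\partial D\setminus\Gamma_0$. We write $\omega_0=\operatorname{curl}u_0$, $e_1=(1,0)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\langle y\rangle=(1+y^2)^{1/2}$. The norm of $H^l(D)$ or $H^l(\mathbb R^2)$ is $\|\cdot\|_l$.

### Previous results

In bounded domains, exact boundary controllability is due to Coron [3, 4] in dimension two and to Glass [6] in dimension three. Feedback stabilization in dimension two is due to Coron [5] and Glass [7]. For the strip, the main theorem of Nersisyan [10, Theorem 3.1] is the following statement, asserted for every $c\in\mathbb R$.

> **Statement S(c).** Let $s\ge4$ be an integer and $\alpha,\beta>0$. Let $u_0\in H^s(D)$ be admissible, with $e^{\alpha\langle x_1\rangle^{2+\beta}}\omega_0\in H^{s-1}(D)$. Then (1) has a solution with $u\in C(\mathbb R_+;C_b(\overline D))$ and $\nabla u,\nabla p\in C(\mathbb R_+;H^{s-1}(D))$ such that
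> $$\|u(t)-ce_1\|_{L^\infty}+\|\nabla u(t)\|_{s-1}+\|\nabla p(t)\|_{s-1}\to0\qquad(t\to\infty).$$

I know of no other proof of this statement and of no published correction.

### Results

**Theorem 1.** For each integer $s\ge3$ there is $N=N(s)$ with the following property. If $u_0\in H^s(D)$ is admissible and $e^{N\langle x_1\rangle}\omega_0\in H^{s-1}(D)$, then (1) has a solution with $u\in C(\mathbb R_+;H^s(D))$, $\nabla p\in C(\mathbb R_+;H^{s-1}(D))$ and
$$\|u(t)\|_s+\|\nabla p(t)\|_{s-1}=O(t^{-1/2})\qquad(t\to\infty).$$
In particular, S(0) holds.

The case $c\ne0$ cannot be proved, because it is false for two independent reasons.

**Theorem 2.** Let $c\ne0$ and $s\ge4$. Let $(u,p)$ solve (1), with $u\in C(\mathbb R_+;C_b(\overline D))$ and $\nabla u\in C(\mathbb R_+;H^{s-1}(D))$.

* (a) If $u_0\in L^2(D)$ and $\nabla p\in C(\mathbb R_+;L^2(D))$, then $\|u(t)-ce_1\|_{L^\infty}\ge|c|$ for all $t$.
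* (b) Whatever the pressure, if $\|u(t)-ce_1\|_{L^\infty}+\|\nabla u(t)\|_{s-1}\to0$, then $\omega_0$ vanishes on $\{x\in D:\operatorname{sgn}(c)\,x_1>L\}$ for some $L$.

By (a), the conclusion of S(c) fails for every initial datum when $c\ne0$. So **Theorem 1 contains every true instance of the original statement**.

By (b), enlarging the class of pressures does not rescue S(c). A counterexample is $u_0=\nabla^\perp\big((1-x_2^2)e^{-x_1^4}\big)$. It satisfies the hypotheses with $\alpha=\beta=1$, and its vorticity equals $-2e^{-x_1^4}\neq0$ on the walls.

Both obstructions disappear if we allow a linear term in the pressure and omit an arbitrarily small set of times.

**Theorem 3.** Let $s$ and $u_0$ be as in Theorem 1, and let $c\in\mathbb R$ and $\eta>0$. There are $m\in C^\infty(\mathbb R_+)$, a set $Z\subset\mathbb R_+$ of measure less than $\eta$, and a solution of (1) with
$$u-m'e_1\in C(\mathbb R_+;H^s(D)),\qquad \nabla p+m''e_1\in C(\mathbb R_+;H^{s-1}(D)),$$
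such that
$$\|u(t)-ce_1\|_s+\|\nabla p(t)\|_{s-1}\to0\qquad(t\to\infty,\ t\notin Z).$$
If $\omega_0$ has bounded support, one can have $u=ce_1$ and $\nabla p=0$ for all large $t$.

### The method

We move the fluid back and forth, with growing amplitude, along a single explicit steady flow. This flow expels a particle at distance $k$ in time $O(e^{2k})$, and its derivatives grow only polynomially in time. The vorticity remaining at time $t$ therefore started at distance $\gtrsim\log t$, so its size is a large negative power of $t$. In coordinates moving with the flow, the remaining velocity is then small in $L^1(\mathbb R_+;H^s)$, and Banach's fixed point theorem applies globally in time.

This removes the following ingredients of [10]:

* the div–curl theory, Neumann problems and Green functions on a deformed strip;
* the analyticity and duality argument that produces infinitely many reference flows;
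* the stability analysis of their trajectories;
* the iteration with regularized data on successive time intervals.

Several ideas are borrowed. Flushing vorticity with a potential flow after scaling to small data is Coron's return method, and potential flows without stagnation points appear in [3, 5]. Splitting the vorticity into pieces and deleting each one when it is outside the domain follows [4, 6, 10]. Contraction in a weak norm on a ball of a strong norm is a classical device [8]. Polynomial growth for two-dimensional flows without rest points is familiar in compact settings; compare [2, Lemma 1].

### Standard facts

Besides Sobolev embeddings and product estimates, we use four linear facts. No result of [10] is used.

**(F1)** For $w\in L^2(D)$, let $\phi\in H^1_0(D)$ solve $\Delta\phi=w$, and set $Kw=\nabla^\perp\phi$. Then $Kw$ is divergence free, is tangent to $\partial D$, and has curl $w$. The operator $K:H^l(D)\to H^{l+1}(D)$ is bounded for every integer $l\ge0$. Indeed, Poincaré's inequality in $x_2$ and Lax–Milgram give $\phi$, difference quotients control its $x_1$-derivatives, and $\partial_2^2\phi=w-\partial_1^2\phi$ controls the rest.

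**(F2)** Higher-order reflection in $x_2$ gives a linear extension operator $E$, bounded from $H^l(D)$ to $H^l(\mathbb R^2)$ for $0\le l\le s$. It commutes with multiplication by functions of $x_1$.

**(F3)** [1, Theorems 3.14 and 3.19] Let $s\ge3$, $l\in\{0,s-1\}$, $b\in L^1(\mathbb R_+;H^s(\mathbb R^2))$, $f_0\in H^l(\mathbb R^2)$ and $g\in L^1(\mathbb R_+;H^l(\mathbb R^2))$. The problem $\partial_tf+b\cdot\nabla f=g$, $f(0)=f_0$, has a unique solution in $C(\mathbb R_+;H^l)$, and
$$\sup_t\|f(t)\|_l\le Ce^{C\|b\|_{L^1H^s}}\big(\|f_0\|_l+\|g\|_{L^1H^l}\big).$$
If $g=0$, then $f$ is transported by the flow of $b$.

**(F4)** (Plemelj; see [9].) For $\gamma\in C_c^\infty(\mathbb R)$, the function $\int\gamma(y)(z-y)^{-1}dy$ is smooth up to the real axis from either side. Its value at $z=x\pm i0$ is $\mathrm{p.v.}\!\int\gamma(y)(x-y)^{-1}dy\mp i\pi\gamma(x)$.

## 2. One steady flow

In Sections 2–4 we translate in $x_1$ and dilate $x$ and $t$ by the same factor, so that
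$$D=\mathbb R\times(-\tfrac\pi2,\tfrac\pi2),\qquad \Gamma_0=\Gamma_+\cup(-\Gamma_+),\qquad \Gamma_+=(q-r,q+r)\times\{\tfrac\pi2\}.$$
This changes $N$ only by a fixed factor. Constants $C$ depend only on $s$, $\Gamma_0$ and fixed cutoff functions.

Fix an even $\gamma\in C_c^\infty(\mathbb R)$ that is positive on $(-r,r)$ and zero elsewhere. With $z=x_1+ix_2$, define $V=(V_1,V_2)$ on $D$ by
$$
V_2+iV_1=\int\frac{\gamma(y)\,dy}{\cosh(z-y)-i\sinh q}. \tag{2}
$$
This is the flow from sources on the lower opening to sinks on the upper one. The right side of (2) is holomorphic and even, and $\operatorname{Re}\cosh z=\cosh x_1\cos x_2>0$ in $D$. Hence
$$\operatorname{div}V=\operatorname{curl}V=0,\qquad V(-x)=V(x),\qquad V_2>0\qquad\text{in }D.$$

**On the walls.** The only poles of $(\cosh z-i\sinh q)^{-1}$ near $\overline D$ are $\pm(q+i\pi/2)$. They are simple, with residues $\pm1/(i\cosh q)$. By (F4), $V$ is smooth on $\overline D$, and on the upper wall
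$$V_2=\frac{\pi\,\gamma(x_1-q)}{\cosh q},\qquad V_1=\mathrm{p.v.}\!\int\frac{\gamma(y)\,dy}{\sinh q-\sinh(x_1-y)}.$$
Thus $V_2>0$ on $\Gamma_+$. On the rest of the upper wall $V_2=0$, and $V_1\ne0$ because the integrand has a fixed sign. By symmetry, $V$ is tangent to $\partial D\setminus\Gamma_0$ and has no zero in $\overline D$.

**At infinity.** For $|x_1|>|q|+r$, formula (2) defines a holomorphic function for all $x_2$. With $A=2\int\gamma(y)e^y\,dy>0$,
$$
V_2+iV_1=Ae^{\mp z}+O(e^{-2|x_1|})\qquad(x_1\to\pm\infty). \tag{3}
$$

**Extension.** Write $V=\nabla^\perp\psi$. Extend $\psi$ smoothly to $\mathbb R^2$, keeping its values on $\overline D$ and for large $|x_1|$, and continue to write $V=\nabla^\perp\psi$. By (3), Cauchy's estimates and compactness, there is a slightly wider strip $D'$ on which
$$
|V|\ge C^{-1}e^{-|x_1|},\qquad |\nabla^lV|\le C_le^{-|x_1|}\quad(l\ge0). \tag{4}
$$
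Choose a smooth $\chi=\chi(x_2)\in[0,1]$ that equals $1$ on $\overline D$ and is supported in $D'$. Let $\Phi^\tau$, $\tau\in\mathbb R$, be the flow on $\mathbb R^2$ of
$$W=\chi^2V.$$
The field $W$ and all its derivatives are bounded.

**Lemma 4 (exit time).** There is $C_*\geq1$ such that, for either sign,
$$\pm x_2\ge-1\ \text{ and }\ \tau\ge C_*e^{2|x_1|}\quad\Longrightarrow\quad\Phi^{\pm\tau}(x)\notin\overline D.$$

*Proof.* We treat the plus sign. The other case is symmetric, since $V$ is even on $\overline D$.

The field $W$ is Lipschitz and $W_2\ge0$ on the upper wall, so the half-plane $\{x_2>\pi/2\}$ is forward invariant. We may therefore assume $x\in\overline D$. While $y(\tau)=\Phi^\tau(x)$ stays in $\overline D$, the coordinate $y_2$ is nondecreasing. So $y_2\geq-1$, and $y$ can leave only into that half-plane. It remains to bound the time spent in $\overline D$.

By (3), as $|y_1|\to\infty$,
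$$2V_2(y)-\operatorname{sgn}(y_1)V_1(y)=Ae^{-|y_1|}\big(2\cos y_2+\sin y_2+o(1)\big).$$
Since $\tan1<2$, the function $2\cos+\sin$ is positive on $[-1,\pi/2]$. Hence $2y_2-|y_1|$ increases whenever $|y_1|$ exceeds a fixed constant $R$. It follows that $|y_1|\le\max(|x_1|,R)+2\pi$ until exit.

On $\overline D$ we have $V=\nabla\theta$, and $\theta$ is bounded by (4). Until exit, (4) also gives
$$\frac d{d\tau}\theta(y)=|V(y)|^2\ge C^{-1}e^{-2|x_1|}.$$
So the exit time is at most $Ce^{2|x_1|}$. ∎

**Lemma 5 (polynomial distortion).** For each $l\ge1$ there are $C_l$ and $M_l$, with $M_l$ depending only on $l$, such that $\|\nabla^l\Phi^\tau\|_{L^\infty(\mathbb R^2)}\le C_l\langle\tau\rangle^{M_l}$ for all $\tau\in\mathbb R$.

*Proof.* Let $l=1$. Where $\chi=0$, both $W$ and $\nabla W$ vanish, so such a point is at rest and $\nabla\Phi^\tau$ is the identity there. Along any other trajectory $\chi>0$, and (4) gives
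$$\Big|\frac d{d\tau}\frac1\chi\Big|=|V\cdot\nabla\chi|\le C,\qquad \Big|\frac d{d\tau}\frac1{|V|}\Big|\le\frac{|\nabla V|}{|V|}\le C.$$
Both $1/\chi$ and $1/|V|$ are bounded below by positive constants. So, between times $\sigma$ and $\tau$, each changes by a factor of at most $C\langle\tau-\sigma\rangle$. Hence $|W|$ changes by a factor of at most $C\langle\tau-\sigma\rangle^3$.

Let $\xi(\tau)=\nabla\Phi^\tau(x)\xi_0$ with $|\xi_0|=1$. Along the trajectory, decompose it orthogonally as
$$\xi=aW+\kappa\nu,\qquad \nu=\nabla\psi/|V|^2.$$
Since $\psi\circ\Phi^\tau=\psi$, the coefficient $\kappa=\xi\cdot\nabla\psi$ is constant, and $|\kappa|\le|V(x)|\le C$. The equation $\dot\xi=(\xi\cdot\nabla)W$ becomes
$$\dot a\,W=\kappa\big((\nu\cdot\nabla)W-(W\cdot\nabla)\nu\big).$$
The right side is bounded, because (4) gives $|W|+|\nabla W|\le C|V|$ and $|\nu|+|\nabla\nu|\le C/|V|$. Thus $|\dot a|\le C/|W|$, while $|a(0)|\le1/|W(x)|$. Therefore
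$$|\xi(\tau)|\le\frac{|W(\Phi^\tau x)|}{|W(x)|}+C\left|\int_0^\tau\frac{|W(\Phi^\tau x)|}{|W(\Phi^\sigma x)|}\,d\sigma\right|+\frac{|V(x)|}{|V(\Phi^\tau x)|}\le C\langle\tau\rangle^4.$$

For $l\ge2$, differentiating the flow equation gives $\partial_\tau\nabla^l\Phi^\tau=\nabla W(\Phi^\tau)\nabla^l\Phi^\tau+P_l(\tau)$. Here $P_l$ is a polynomial in $\nabla\Phi^\tau,\dots,\nabla^{l-1}\Phi^\tau$ with bounded coefficients. By Duhamel's formula,
$$\nabla^l\Phi^\tau=\int_0^\tau\big(\nabla\Phi^{\tau-\sigma}\circ\Phi^\sigma\big)\,P_l(\sigma)\,d\sigma,$$
and induction on $l$ finishes the proof. ∎

## 3. One contraction

A *schedule* is a pair of smooth functions $\Lambda,m$ on $\mathbb R_+$, vanishing near $0$, such that
$$|\Lambda(t)|\le\langle t\rangle,\qquad m\Lambda'\equiv0,\qquad \Lambda(e^j)=(-1)^je^{j/2},\quad m(e^j)=0\quad(j=1,2,\dots).$$
Theorem 1 needs only $m=0$. Set
$$U(t)=\Lambda'(t)W+m'(t)e_1,\qquad X_t=\Phi^{\Lambda(t)}+m(t)e_1.$$
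Since $m\Lambda'=0$, the map $X_t$ is the flow of $U$. By Lemma 5, the chain rule and a change of variables, there is $M=M(s)\geq0$ such that, for functions $f$ and vector fields $g$ on $\mathbb R^2$ and for $0\le l\le s$,
$$
\|f\circ X_t^{-1}\|_l\le C\langle t\rangle^M\|f\|_l,\qquad \|(\nabla X_t)^{-1}(g\circ X_t)\|_l\le C\langle t\rangle^M\|g\|_l. \tag{5}
$$
Both operators are strongly continuous in $t$, by density of $C_c^\infty$. Put $N=8M+9$.

**Proposition 6.** There is $\varepsilon_0>0$ such that the following holds for every schedule. If $u_0$ is admissible and
$$\varepsilon:=\|u_0\|_s+\|e^{N\langle x_1\rangle}\omega_0\|_{s-1}\le\varepsilon_0,$$
then (1) has a solution $u=U+v$ with $v\in C(\mathbb R_+;H^s(D))$ and $\nabla p+m''e_1\in C(\mathbb R_+;H^{s-1}(D))$. It satisfies
$$
\|v\|_s\le C\langle t\rangle^{-2},\qquad \|\nabla p+m''e_1\|_{s-1}\le C|\Lambda''|+C\big(1+|\Lambda'|+|m'|\big)\big(|\Lambda'|+\langle t\rangle^{-2}\big). \tag{6}
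$$
If $\omega_0$ has bounded support, then $v=0$ for large $t$.

*Proof.* **Step 1: splitting the data.** Take $\rho\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\rho(\cdot-k)=1$. Take smooth functions $\rho_\pm(x_2)$, supported in $\{\pm x_2\ge-\frac12\}$, with $\rho_++\rho_-=1$. For each index $n=(k,\pm)$ put
$$\zeta_n=\rho(x_1-k)\,\rho_\pm(x_2)\,E\omega_0.$$
Then $\sum_n\zeta_n=\omega_0$ in $D$, and $\|\zeta_n\|_{s-1}\le C\varepsilon e^{-N|k|}$ by (F2).

Let $t_n=e^j$, where $j\ge1$ is the least integer with $(-1)^j=\pm1$ and $e^{j/2}\ge C_*e^{2|k|+3}$. Then $X_{t_n}=\Phi^{\pm e^{j/2}}$, so Lemma 4 gives
$$
X_{t_n}(x)\notin\overline D\quad\text{whenever }\operatorname{dist}(x,\operatorname{supp}\zeta_n)\le\tfrac12. \tag{7}
$$
Also $t_n\le Ce^{4|k|}$, so the choice of $N$ gives
$$
\sum_n\langle t_n\rangle^{2M+2}\|\zeta_n\|_{s-1}\le C\varepsilon. \tag{8}
$$
The field $h=u_0-K\omega_0$ is admissible and curl free, and $\|h\|_s\le C\varepsilon$. Fix $\mu\in C_c^\infty([0,\infty))$ with $\mu(0)=1$.

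**Step 2: the map.** Write $[w]_l=\sup_t\langle t\rangle^{M+2}\|w(t)\|_l$. For a constant $\delta\in(0,1]$ fixed below, let
$$\mathcal B=\{w\in C(\mathbb R_+;L^2(D)):[w]_{s-1}\le\delta\}.$$
Closed balls of $H^{s-1}$ are closed in $L^2$, so $\mathcal B$ is complete for the distance $[w-\tilde w]_0$.

Assume $\varepsilon\le\delta$. For $w\in\mathcal B$, define a velocity and its expression in the moving coordinates:
$$v=\mu h+Kw,\qquad b=(\nabla X_t)^{-1}\big((Ev)\circ X_t\big).$$
By (F1), (F2) and (5), $\|b(t)\|_s\le C\delta\langle t\rangle^{-2}$. The field $b$ is continuous in $H^1$, hence weakly continuous and measurable in $H^s$. Fix $\delta$ so small that
$$
\int_0^\infty\|b(t)\|_{L^\infty}\,dt\le\tfrac12\qquad\text{for all }w\in\mathcal B. \tag{9}
$$

Let $\Omega_n$ solve
$$\partial_t\Omega_n+b\cdot\nabla\Omega_n=0\ \text{ in }\mathbb R^2,\qquad\Omega_n(0)=\zeta_n.$$
By (F3), $\|\Omega_n(t)\|_{s-1}\le C\|\zeta_n\|_{s-1}$ for all $t$. The function $\omega_n(t)=\Omega_n(t)\circ X_t^{-1}$ is continuous in $H^{s-1}$. By the chain rule and (5),
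$$
\partial_t\omega_n+(U+Ev)\cdot\nabla\omega_n=0,\qquad\|\omega_n(t)\|_{s-1}\le C\langle t\rangle^M\|\zeta_n\|_{s-1}. \tag{10}
$$

By (9), the support of $\Omega_n(t)$ stays within distance $\frac12$ of $\operatorname{supp}\zeta_n$. So (7) gives $\omega_n(t_n)=0$ in $D$. Consequently $\mathbf 1_{\{t<t_n\}}\omega_n|_D$ is still continuous in $H^{s-1}(D)$ and still solves the transport equation in $D$. Define
$$\mathcal Tw=\sum_n\mathbf 1_{\{t<t_n\}}\,\omega_n|_D.$$
By (8) and (10), the series converges absolutely in $[\cdot]_{s-1}$, and
$$
[\mathcal Tw]_{s-1}\le C\varepsilon. \tag{11}
$$
Hence $\mathcal Tw\in C(\mathbb R_+;H^{s-1}(D))$ and
$$
\partial_t(\mathcal Tw)+(U+v)\cdot\nabla(\mathcal Tw)=0\ \text{ in }D,\qquad\mathcal Tw(0)=\omega_0. \tag{12}
$$

**Step 3: contraction.** Let $w,\tilde w\in\mathcal B$. By (F1), (F2) and (5), $\|b-\tilde b\|_{L^1H^1}\le C[w-\tilde w]_0$. The difference $f=\Omega_n-\tilde\Omega_n$ solves
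$$\partial_tf+b\cdot\nabla f=(\tilde b-b)\cdot\nabla\tilde\Omega_n,\qquad f(0)=0.$$
Since $H^1\subset L^4$ and $s\ge3$, the right side has $L^2$ norm at most $C\|b-\tilde b\|_1\|\zeta_n\|_{s-1}$. So (F3) gives
$$\sup_t\|f(t)\|_0\le C\|\zeta_n\|_{s-1}[w-\tilde w]_0.$$
Summing over $n$ with (5) and (8),
$$
[\mathcal Tw-\mathcal T\tilde w]_0\le C\varepsilon\,[w-\tilde w]_0. \tag{13}
$$
For small $\varepsilon_0$, (11) and (13) show that $\mathcal T$ is a contraction of $\mathcal B$. Let $\omega=\mathcal T\omega\in C(\mathbb R_+;H^{s-1}(D))$ be its fixed point.

**Step 4: velocity and pressure.** Put $v=\mu h+K\omega$ and $u=U+v$ on $D$. Then $v\in C(\mathbb R_+;H^s)$ and $\|v\|_s\le C\langle t\rangle^{-2}$. Each $u(t)$ is admissible, $\operatorname{curl}u=\omega$, and $u(0)=h+K\omega_0=u_0$.

By (12), $\partial_tu+u\cdot\nabla u$ is curl free. Since $D$ is simply connected, it equals $-\nabla p$ for some $p$, so (1) holds. Using (12) again,
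$$-(\nabla p+m''e_1)=\Lambda''V+\mu'h-K(u\cdot\nabla\omega)+u\cdot\nabla u.$$
By (4), $V\in H^s(D)$, so $u-m'e_1=\Lambda'V+v$ is continuous in $H^s$. The Sobolev product estimates then show that the right side is continuous in $H^{s-1}$, and that
$$\|u\cdot\nabla\omega\|_{s-2}+\|u\cdot\nabla u\|_{s-1}\le C\big(|m'|+\|\Lambda'V+v\|_s\big)\|\Lambda'V+v\|_s.$$
This gives (6).

Finally, if $\omega_0$ has bounded support, only finitely many $\zeta_n$ are nonzero. Then $\omega$ and $v$ vanish for large $t$. ∎

## 4. Proofs of Theorems 1 and 3

If $(u,p)$ solves (1) with datum $\lambda u_0$, where $\lambda>0$, then $\big(\lambda^{-1}u(t/\lambda),\lambda^{-2}p(t/\lambda)\big)$ solves it with datum $u_0$. Replacing $(u_0,c,\eta)$ by $(\lambda u_0,\lambda c,\lambda\eta)$ with $\lambda$ small, we may therefore assume $\varepsilon\le\varepsilon_0$.

*Proof of Theorem 1.* Take $m=0$ and
$$\Lambda(t)=\sqrt t\,\cos(\pi\log t)\qquad(t\ge1),$$
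cut off smoothly near $t=0$. This is a schedule, and $|\Lambda'|+|\Lambda''|=O(t^{-1/2})$. Since $V\in H^s(D)$, Proposition 6 gives the theorem. ∎

*Proof of Theorem 3.* Choose disjoint closed intervals centred at $0,e,e^2,\dots$, of total length less than $\min(\eta,1)$. Let $Z$ be the part of their union in $\mathbb R_+$.

Let $\Lambda$ be a sum of smooth bumps, one for each $j\ge1$. The $j$-th bump is supported in the middle half of the interval around $e^j$ and takes its extreme value $(-1)^je^{j/2}$ at $e^j$. Let $m$ be smooth, equal to $0$ on the middle halves of all the intervals, and equal to $ct$ outside $Z$.

This is a schedule. Outside $Z$ we have $\Lambda'=\Lambda''=m''=0$ and $m'=c$. So (6) gives
$$\|u(t)-ce_1\|_s+\|\nabla p(t)\|_{s-1}\le C(1+|c|)\langle t\rangle^{-2}\qquad(t\notin Z).$$

If $\omega_0$ has bounded support, then $u=ce_1$ and $\nabla p=0$ on every sufficiently late component of $\mathbb R_+\setminus Z$. From one such interval onward, redefine $u=ce_1$, $\nabla p=0$ and $m=ct$. ∎

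## 5. Proof of Theorem 2

(a) Both $u\cdot\nabla u$ and $\nabla p$ lie in $C(\mathbb R_+;L^2)$. Hence
$$u(t)=u_0-\int_0^t(u\cdot\nabla u+\nabla p)\,dt'\in L^2(D).$$
If $\|u(t)-ce_1\|_{L^\infty}<|c|$, then $|u(t)|$ is bounded below by a positive constant on $D$. This is impossible, since $D$ has infinite area.

(b) By reflection we may assume $c>0$. There is $T$ such that $u_1\ge0$ in $D$ for all $t\ge T$. So no particle ever moves to the left by more than $\ell=T\sup_{t\le T}\|u(t)\|_{L^\infty}$.

Choose $L$ with $\Gamma_0\subset\{x_1<L-\ell\}$. A particle starting at $x\in D$ with $x_1>L$ stays in $\{x_1>L-\ell\}$. In that region $u_2$ vanishes on both walls, so $|u_2|\le\|\nabla u\|_{L^\infty}\operatorname{dist}(\cdot,\partial D)$. By Gronwall's inequality, the particle never reaches $\partial D$.

The vorticity is $C^1$, because $s\ge4$, and it is constant along trajectories. Therefore
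$$|\omega_0(x)|\le\|\operatorname{curl}u(t)\|_{L^\infty}\le C\|\nabla u(t)\|_{s-1}\to0\qquad(t\to\infty),$$
and $\omega_0(x)=0$. ∎

**Remark (the argument of [10]).** The reference velocity in [10] is $\nabla\overline\theta+(c,0)$. Its part $\nabla\overline\theta$ is reversed in time (Step 1 of the proof of Theorem 3.2) and slowed down (Section 4.1), while the drift $(c,0)$ is left unchanged. The claimed return and exit properties therefore do not follow when $c\ne0$.

In addition, the potentials in Section 4.1 there contain multiples of $x_1h'(t)$, where $h$ is a time cutoff. These produce pressure terms $x_1h''(t)$, whose gradients are not in $L^2(D)$, even when $c=0$. The decaying field (2) avoids this, which is why Theorem 1 attains the pressure class stated in S(0).
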